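\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Inversive distance circle packings]{Inversive distance circle packings on piecewise flat surfaces---Existence and Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowers and Stephenson proposed to uniformize a piecewise flat surface by inversive distance circle packings on finer and finer subdivisions, and conjectured that this scheme converges. We settle the conjecture in Euclidean and hyperbolic background geometry. Whenever the packings exist, they converge to the conformal uniformization at a polynomial rate. They may fail to exist at every level of subdivision, but on fine subdivisions they exist and converge once a bounded number of inversive distances are changed. We assume no Delaunay condition and flip no edges. We also prove convergence to the Riemann mapping for arbitrary regular approximations of a Jordan domain, whenever the packings exist.
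\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Basic definitions and previous results}

Let $(S,g)$ be a compact connected oriented surface, possibly with boundary, glued from the Euclidean triangles of a triangulation $\T_0$. Every triangle is assumed to have three distinct vertices. Let $P$ be the vertex set of $\T_0$, and let $n_p$ be the number of triangles at $p\in P$. We prescribe target angles
\begin{equation}\label{Eq: target}
0<\Theta'_p<\pi n_p,\qquad p\in P.
\end{equation}
Put $K'_p=2\pi-\Theta'_p$ in the interior and $K'_p=\pi-\Theta'_p$ on the boundary, and assume $\sum_pK'_p\geq2\pi\chi(S)$. Set $\kappa=0$ if equality holds and $\kappa=-1$ otherwise. By Troyanov's theorem \cite{Tr}, there is a conformal metric
\[
g'=e^{2\varphi}g
\]
with angle $\Theta'_p$ at each $p$, and with curvature $\kappa$ and geodesic boundary away from $P$. It is unique, up to scaling if $\kappa=0$. Examples are the uniformization of a closed simplicial surface of positive genus and the conformal map of a quadrilateral onto a rectangle.

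\begin{definition}
Let $\T$ be a triangulation by Euclidean triangles, with vertices $x_i$, $i\in V$, and edge lengths $L_{ij}$. Let $R\in\R^V_{>0}$. The pair $(\T,R)$ is \emph{$\Lambda$-regular of mesh $\delta$} if all inner angles are at least $1/\Lambda$, all $R_i\geq\delta/\Lambda$, and $R_i+R_j\leq L_{ij}\leq\delta$ on every edge. Its \emph{inversive distances} are
\[
I_{ij}=\frac{L_{ij}^2-R_i^2-R_j^2}{2R_iR_j}\in[1,\Lambda^2].
\]
\end{definition}

The main example is the $n$-th \emph{hexagonal refinement} of $\T_0$, obtained by cutting every triangle into four at the midpoints of its edges $n$ times. Any radii comparable to $2^{-n}$ with $R_i+R_j\leq L_{ij}$ are allowed.

\begin{definition}
Given weights $I_{ij}\geq0$, a \emph{packing metric} $r\in\R^V_{>0}$ assigns to each edge the length $l_{ij}$ given by
\begin{align*}
l_{ij}^2&=r_i^2+r_j^2+2I_{ij}r_ir_j&&\text{if }\kappa=0,\\
\cosh l_{ij}&=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j&&\text{if }\kappa=-1.
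\end{align*}
A triangle is \emph{nondegenerate} if its lengths satisfy the strict triangle inequalities. It then has inner angles in the plane of curvature $\kappa$, and it carries a metric $g_r$ through barycentric coordinates, taken in the hyperboloid model if $\kappa=-1$. A degenerate triangle is given the angles $\pi,0,0$, with $\pi$ opposite its longest edge.
\end{definition}

Let $\T$ be a subdivision of $\T_0$. For $i\notin P$, put $\Theta'_i=2\pi$ in the interior and $\Theta'_i=\pi$ on the boundary. We call $r$ a \emph{solution} if its angle sum at every vertex $i$ is $\Theta'_i$. A solution is \emph{nondegenerate} if all its triangles are. A nondegenerate solution is an actual pattern of circles with inversive distances $I$ on the surface $(S,g_r)$.

Bowers and Stephenson \cite{BS} introduced these packings in order to approximate $g'$ by $g_r$ under hexagonal refinement. The assertion that their scheme converges is known as the Bowers--Stephenson convergence conjecture. Its models are the theorems of Rodin--Sullivan \cite{RS} and He--Schramm \cite{HS} on tangent circles. Bowers and Hurdal \cite{BH} described the scheme in detail, treated tangent and overlapping circles, and analysed the obstacles for separated circles, existence among them.

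Uniqueness follows from the next theorem, in which the statement on the Hessian is due to Guo and the extension to degenerate triangles is due to Luo. See also Xu \cite{Xu}. We write
\[
s_i=r_i\quad\text{if }\kappa=0,\qquad s_i=2\tanh(r_i/2)\quad\text{if }\kappa=-1.
\]

\begin{theorem}[\cite{Guo,Luo}]\label{Thm: GL}
For a triangle $t$ with weights $I\geq0$, the vector of its three angles is the gradient of a concave $C^1$ function $\mathcal F_t$ of $(\log s_i,\log s_j,\log s_k)$. This function is defined on $\R^3$ if $\kappa=0$ and on $(-\infty,\log2)^3$ if $\kappa=-1$. It is smooth where $t$ is nondegenerate. There its Hessian has kernel $\R(1,1,1)$ if $\kappa=0$, and is negative definite if $\kappa=-1$.
\end{theorem}

The closest earlier work on convergence for separated circles is that of Chen--Luo--Xu--Zhang \cite{CLXZ}. For a plane Jordan domain, they construct a particular sequence of hexagonal packings that exist and converge to the Riemann mapping. Their proof follows the strategy of Luo--Sun--Wu \cite{LSW} and rests on a maximum principle for weighted Delaunay packings.

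More is known for the related notion of vertex scaling. Gu--Luo--Wu \cite{GLW} and Wu--Zhu \cite{WZ} proved convergence on smooth surfaces for uniformly acute or strictly Delaunay meshes. Lin--Liu \cite{LL} recently proved convergence for equilateral approximations of Jordan domains, with Delaunay flips. To our knowledge, the conjecture has remained open in its original setting of separated circles on a general piecewise flat surface.

\subsection{Main results}

Write $d(x)$ for the $g$-distance from $x$ to $P$.

\begin{theorem}\label{Thm: main}
Fix $(S,g,\T_0)$, $g'$ and $\Lambda$. There are $C,\gamma,\delta_0>0$ such that (i)--(iii) hold for every $\Lambda$-regular subdivision $(\T,R)$ of $\T_0$ of mesh $\delta\leq\delta_0$.
\begin{description}
\item[(i)] There is a solution $r$ such that
\begin{equation}\label{Eq: radii}
\Big|\log\frac{r_i}{R_i}-\varphi(x_i)\Big|\leq C\Big(\frac{\delta}{d(x_i)}\Big)^{\gamma},\qquad i\notin P.
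\end{equation}
All triangles meeting $\{d\geq C\delta\}$ are nondegenerate, and on them
\begin{equation}\label{Eq: metric}
|g_r-g'|_{g'}\leq C(\delta/d)^\gamma.
\end{equation}
In particular, the number of degenerate triangles is bounded independently of $\delta$.

\item[(ii)] If a nondegenerate solution exists, then it is the solution in (i), up to scaling if $\kappa=0$. In that case the distance functions satisfy
\begin{equation}\label{Eq: distance}
\sup_{S\times S}|\mathrm{dist}_{g_r}-\mathrm{dist}_{g'}|\leq C\delta^\gamma.
\end{equation}

\item[(iii)] The inversive distances can be changed on at most $C$ edges, all within distance $C\delta$ of $P$, so that they remain nonnegative and admit a nondegenerate solution. This solution satisfies \eqref{Eq: radii}--\eqref{Eq: distance}.
\end{description}
The change in (iii) cannot be avoided:
\begin{description}
\item[(iv)] There are a disk made of three acute triangles and target angles satisfying \eqref{Eq: target} with the following property. For every $n$, the $n$-th hexagonal refinement with $R\equiv2^{-n-2}$ has no nondegenerate solution.
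\end{description}
\end{theorem}

\begin{remark}
For hexagonal refinements, \eqref{Eq: target} is necessary for a nondegenerate solution to exist. If the target is a rectangle, a point is determined by its distances to the corners. Then \eqref{Eq: distance} says that the piecewise linear packing maps converge uniformly to the conformal map, with error $O(\delta^\gamma)$. We do not treat spherical background geometry, where the potential is not concave. Surfaces of genus zero are covered through flat or hyperbolic cone metrics.
\end{remark}

In our second result the surface varies. Let $\Omega\subset\mathbb C$ be a Jordan domain with three marked boundary points, and let $\Delta$ be an equilateral triangle. Let $f:\overline\Omega\to\Delta$ be the Riemann mapping that sends the marked points to the corners. Let $\Omega_n$ be closed polygonal disks whose boundaries converge uniformly to $\partial\Omega$ as parametrized Jordan curves. Suppose each has three marked boundary vertices, converging to the marked points of $\Omega$.

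\begin{theorem}\label{Thm: Jordan}
Let $\Omega_n$ carry a $\Lambda$-regular pair of mesh $\delta_n\to0$. Suppose that a nondegenerate Euclidean packing metric with the same inversive distances makes $\Omega_n$ isometric to $\Delta$, with the marked vertices as the corresponding corners. Then the resulting piecewise linear maps $f_n:\Omega_n\to\Delta$ converge uniformly to $f$. That is, $f_n(y_n)\to f(y)$ whenever $y_n\in\Omega_n$ and $y_n\to y$.
\end{theorem}

\begin{remark}
In contrast to \cite{CLXZ}, Theorem \ref{Thm: Jordan} assumes existence, but it applies to every regular approximating sequence. It asks nothing about the shapes of the image triangles.
\end{remark}

\subsection{Basic ideas of the proof of Theorem \ref{Thm: main}}

We start from the method of Xu--Zheng \cite{XZ} for surfaces with boundary, which descends from the variational principle of Colin de Verdi\`ere \cite{CdV}. They prove that the angle Jacobian of each single face is definite, whatever the signs of its off-diagonal entries. They then obtain existence from the limits of the angles at the ends of the admissible space. We make both steps uniform in the mesh. Definiteness controls the triangles far from $P$, and a limit estimate controls the triangles near $P$. No maximum principle is involved, so no Delaunay condition is needed.

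The proof has three steps. First, we turn $\varphi$ into an approximate solution. Such a comparison with the smooth factor is used in \cite{GLW,WZ}. Here the centers of the circles must be shifted, and the error near $P$ does not tend to zero. Second, we show that the convex potential has a minimum within bounded Dirichlet energy of the approximate solution. Third, Widman's hole-filling argument \cite{Wi} shows that this energy is concentrated near $P$.

\subsection{Organization of the paper}

Section \ref{Sec: angles} contains the estimates for one triangle. Solutions are constructed in Section \ref{Sec: existence}. Parts (i) and (ii) of Theorem \ref{Thm: main} are proved in Section \ref{Sec: convergence}, and parts (iii) and (iv) in Section \ref{Sec: nondegenerate}. Section \ref{Sec: Jordan} proves Theorem \ref{Thm: Jordan}.

\section{Variations of the inner angles}\label{Sec: angles}

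Consider one Euclidean triangle with weights $I\in\R^3_{\geq0}$ and radii $s$, taken up to scaling. Let $\mathcal K$ be a compact set of nondegenerate data $(I,s)$. For $w\in\R^3$, let $\theta(w)$ be the angles for the radii $e^ws$, and put $o=\osc w=\max w-\min w$. The three angles always add up to $\pi$.

\begin{lemma}\label{Lem: monotone}
There are $\varepsilon_0,c,C>0$, depending only on $\mathcal K$, such that all angles are at least $c$ if $o\leq\varepsilon_0$. Moreover, for all $w$,
\begin{gather*}
|\theta(0)-\theta(w)|\leq C\min(o,1),\\
\langle\theta(0)-\theta(w),w\rangle\geq c\min(o^2,o).
\end{gather*}
\end{lemma}
\begin{proof}
For a small $\varepsilon_0<1$ and $o\leq\varepsilon_0$, all claims follow from Theorem \ref{Thm: GL} and compactness. For $o>\varepsilon_0$ the upper bound is trivial. With $\lambda=\varepsilon_0/o$, concavity gives
\[
\langle\theta(0)-\theta(w),w\rangle\geq\lambda^{-1}\langle\theta(0)-\theta(\lambda w),\lambda w\rangle\geq c\varepsilon_0o.\qedhere
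\]
\end{proof}

\begin{lemma}\label{Lem: limit}
If the three weights lie in $[1,J]$, then $\theta_j\leq\pi\sqrt{Js_i/s_j}$ for $i\neq j$ and all radii $s$.
\end{lemma}
\begin{proof}
We may assume $x=Js_i/s_j<1$. Since the weights are at least $1$, we have $l_{ij}\leq s_j+Js_i$ and $l_{jk}\leq s_j+I_{jk}s_k$. Also
\begin{align*}
\tfrac12(l_{ij}^2+l_{jk}^2-l_{ik}^2)&=s_j^2+I_{ij}s_is_j+I_{jk}s_js_k-I_{ik}s_is_k\\
&\geq(s_j-Js_i)(s_j+I_{jk}s_k).
\end{align*}
Whether or not the triangle is degenerate, $\cos\theta_j$ is the cosine law expression truncated to $[-1,1]$. Hence $\cos\theta_j\geq(1-x)/(1+x)$, which gives $\theta_j\leq2\sqrt x$.
\end{proof}

The next inequality is needed only for Theorem \ref{Thm: Jordan}.

\begin{lemma}\label{Lem: exponential}
Suppose all weights in $\mathcal K$ are at least $1$. There are $\varepsilon\in(0,\frac14]$ and $c>0$, depending only on $\mathcal K$, such that
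\[
\langle\theta(0)-\theta(w),e^{\varepsilon w}\rangle\geq c\,e^{\varepsilon\max w}\min(o,1)^2.
\]
\end{lemma}
\begin{proof}
We may assume $\min w=0$. Put $y=(e^{\varepsilon w}-1)/\varepsilon$, so that the left side is $\varepsilon\langle\theta(0)-\theta(w),y\rangle$. We have $w_j\leq y_j\leq w_je^{w_j/4}$, and Lemma \ref{Lem: limit} gives $\theta_j(w)\leq Ce^{-w_j/2}$. Hence
\[
\langle\theta(w),y\rangle\leq C_1,\qquad\langle\theta(0),y\rangle\geq c_1\max y\geq c_1o,
\]
with $c_1,C_1$ independent of $\varepsilon$. Put $o_1=\max(1,2C_1/c_1)$.

If $o\geq o_1$, the left side is at least $\frac{c_1}2(e^{\varepsilon o}-1)\geq\frac{c_1}2(1-e^{-\varepsilon})e^{\varepsilon o}$. If $o\leq o_1$, then $|y-w|\leq C\varepsilon o^2$. Lemma \ref{Lem: monotone} then gives $\langle\theta(0)-\theta(w),y\rangle\geq(c/o_1-C\varepsilon)o^2$, and we choose $\varepsilon$ small.
\end{proof}

\section{Existence of solutions}\label{Sec: existence}

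We assume that $S$ is closed. Boundaries are treated in Remark \ref{Rmk: boundary}. Constants depend only on $(S,g,\T_0)$, $g'$ and $\Lambda$, and $\delta$ is always taken small. Put
\[
\rho=\delta+d,\qquad k=\rho/\delta.
\]
On an edge or a triangle these symbols denote their minima. There are $O(m^2)$ triangles with $k_t\leq m$, so
\begin{equation}\label{Eq: sum}
\sum_{k_t\geq m}k_t^{-4}\leq Cm^{-2},\qquad m\geq1.
\end{equation}

\subsection{An approximate solution}

Let $\Theta_p$ be the cone angle of $g$ at $p$, and put $a_p=\Theta'_p/\Theta_p-1$. Use geodesic polar coordinates at $p$ for both $g$ and $g'$. The identity of $S$ then becomes a map $\iota$ between neighborhoods of the apices of two flat cones, of angles $\Theta_p$ and $\Theta'_p$. The standard conformal coordinates of $g$ and $g'$ at $p$ differ by a biholomorphism. Hence, as $\lambda\to0$, the maps $\lambda^{-1-a_p}\iota(\lambda\,\cdot)$ converge smoothly away from the apex to a power map
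\[
\iota_0(d,\vartheta)=\big(c_pd^{1+a_p},(1+a_p)\vartheta\big).
\]
In particular, $\varphi-a_p\log d$ is bounded near $p$, and
\begin{equation}\label{Eq: phi}
|\nabla\varphi|\leq C/d,\qquad|\nabla^2\varphi|\leq C/d^2.
\end{equation}

Put $\varphi_i=\varphi(x_i)$ for $i\notin P$, put $\varphi_p=a_p\log\delta$, and define
\[
\bar s_i=e^{\varphi_i}R_i.
\]
Let $\bar l_{ij}$ be the Euclidean packing lengths of the radii $\bar s$. With $b=\min\{1,\min_p(1+a_p)\}>0$, we have
\begin{equation}\label{Eq: sbar}
\osc_t\varphi\leq C/k_t,\qquad\bar s_i\leq C\delta\rho_i^{b-1}\leq C\min(\delta^b,1/k_i).
\end{equation}

\begin{lemma}\label{Lem: model}
There are points $x'_i\in S$ such that the triangles $t$ of $\T$ correspond to $g'$-geodesic triangles $t'$ with vertices $x'_i$ and the following properties.
\begin{description}
\item[(i)] All angles are at least $c$, and the angles at $x'_i$ add up to $\Theta'_i$.
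\item[(ii)] The edge lengths $L'_{ij}$ satisfy $|\log(L'_{ij}/\bar l_{ij})|\leq Ck_{ij}^{-2}$.
\end{description}
\end{lemma}
\begin{proof}
The edges of $\T_0$ divide the first cone at $p$ into $n_p$ sectors. Divide the second cone into $n_p$ equal sectors, whose angles are less than $\pi$ by \eqref{Eq: target}. Choose an orientation preserving homeomorphism between the cones that maps sectors linearly onto sectors. It has the form $(d,\vartheta)\mapsto(d\,Q(\vartheta),\vartheta_0(\vartheta))$. Scale it so that $d\,Q<c_pd^{1+a_p}$ for $1\leq d\leq2$.

Using increasing cutoff functions of $d$, interpolate its radial component to that of $\iota_0$ on $1\leq d\leq2$, and then its angular component on $2\leq d\leq3$. The result is a homeomorphism $h$ that is linear on sectors for $d\leq1$ and equals $\iota_0$ for $d\geq3$. On each closed sector, away from the apex, it is smooth with positive Jacobian.

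Let $\lambda=k_1\delta$, with $k_1$ a large constant. Define $H(x)=\lambda^{1+a_p}h(x/\lambda)$ for $d\leq3\lambda$, and join this map to $\iota$ by a cutoff on $3\lambda\leq d\leq4\lambda$. The two maps are $C^2$-close there after rescaling. So $H$ extends by the identity to a homeomorphism of $S$. Set
\[
x'_i=\begin{cases}H(x_i),&d(x_i)\leq5\lambda,\\
x_i+\frac12R_i^2\nabla\varphi(x_i),&d(x_i)>5\lambda,\end{cases}
\]
where the second formula is read in a flat chart of $g$.

Every triangle near $p$ lies in one sector, because $\T$ subdivides $\T_0$. If $t\subset\{d\leq\lambda\}$, then $t'$ is a fixed linear image of $t$, up to scale and a relative error tending to zero with $\delta$. For any other triangle, the rescaled $C^2$ bounds for $H$ and \eqref{Eq: phi} apply. They show that $t'$ is, up to a relative error $O(1/k_1)$, the image of $t$ under a differential of $H$. These differentials have positive determinant, and their distortion is bounded independently of $k_1$.

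Fix $k_1$ large. Then all $t'$ are positively oriented, have angles at least $c$, and have sides comparable to $\bar l_{ij}$. The angle sum at $p$ is $\Theta'_p$. At any other vertex the angle sum is a multiple of $2\pi$ and is close to $2\pi$, so it equals $2\pi$. This proves (i), and also (ii) for edges with $k\leq6k_1$.

Consider an edge with $k>6k_1$. By \eqref{Eq: phi}, nearby $g'$-geodesics have $g$-curvature $O(1/\rho)$. So the geodesic from $x'_i$ to $x'_j$ stays within $O(\delta/k)$ of its chord, and its $g$-length exceeds that of the chord by a factor $1+O(k^{-2})$. A displacement of size $O(\delta/k)$ changes $\varphi$ by $O(k^{-2})$. The trapezoid rule therefore gives
\begin{align*}
(L'_{ij})^2&=e^{\varphi_i+\varphi_j}|x'_i-x'_j|^2\big(1+O(k^{-2})\big)\\
&=e^{\varphi_i+\varphi_j}\big(L_{ij}^2+(R_j^2-R_i^2)(\varphi_j-\varphi_i)+O(\delta^2k^{-2})\big).
\end{align*}
On the other hand, the definition of $I_{ij}$ gives
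\[
\bar l_{ij}^{\,2}=e^{\varphi_i+\varphi_j}\big(L_{ij}^2+R_i^2(e^{\varphi_i-\varphi_j}-1)+R_j^2(e^{\varphi_j-\varphi_i}-1)\big).
\]
Since $\varphi_j-\varphi_i=O(1/k)$, part (ii) follows.
\end{proof}

Let $A_t$ be the area of $t'$. It is comparable to $\bar s_i^{\,2}$ for $i\in t$. Thus $\sum_tA_t$ is bounded above and below, and $\sum_{\rho_t\leq\tau}A_t\leq C\tau^{2b}$. Let $\alpha_t\in\R^3$ consist of the angles of $t'$, each increased by $|\kappa|A_t/3$. Its entries add up to $\pi$.

\subsection{Coercivity of the potential}

We write packing metrics as $s=e^w\bar s$ with $w\in\R^V$. By Theorem \ref{Thm: GL}, the function
\[
\Psi(w)=\sum_i\Theta'_iw_i-\sum_t\mathcal F_t(w+\log\bar s)
\]
is convex and $C^1$, and its critical points are exactly the solutions. Let $o_t$ and $w_t$ be the oscillation and the mean of $w$ over the vertices of $t$. Put
\[
E(w)=\sum_to_t^2,\qquad\mu(w)=\frac{\sum_tA_tw_t}{\sum_tA_t},\qquad\|w\|=E(w)^{1/2}+|\mu(w)|.
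\]

\begin{theorem}\label{Thm: existence}
There is a constant $M$ such that, for all small $\delta$, the function $\Psi$ has a critical point with $\|w\|\leq M$.
\end{theorem}

The proof uses a standard inequality and two lemmas. Extend $w$ linearly over the triangles, so that $\int_t|\nabla w|^2\leq Co_t^2$. The discrete Sobolev inequality reads
\begin{equation}\label{Eq: Sobolev}
\osc_Sw\leq C\sqrt{\log(1/\delta)}\,E(w)^{1/2}.
\end{equation}
To see it, combine the Sobolev inequality $\|w-\mathrm{mean}\|_{L^q}\leq C\sqrt q\,\|\nabla w\|_{L^2}$ with the bound $\|v\|_\infty\leq C\delta^{-2/q}\|v\|_{L^q}$ for piecewise linear $v$, and take $q=\log(1/\delta)$.

From now on $\theta_t(w)$ denotes the \emph{Euclidean} angles of $t$ for the radii $e^w\bar s$, even when $\kappa=-1$. By \eqref{Eq: sbar}, there is a constant $k_2$ such that the data $(I,\bar s)$ of all triangles with $k_t\geq k_2$ lie in one compact set $\mathcal K$ of nondegenerate data. Lemma \ref{Lem: model} and \eqref{Eq: sbar} give
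\begin{equation}\label{Eq: residual}
|\alpha_t-\theta_t(0)|\leq Ck_t^{-2}.
\end{equation}

\begin{lemma}\label{Lem: key}
For all $t$ and $w$,
\begin{gather*}
|\alpha_t-\theta_t(w)|\leq C(o_t+k_t^{-2}),\\
\langle\alpha_t-\theta_t(w),w\rangle\geq c\min(o_t^2,o_t)-Ck_t^{-4}.
\end{gather*}
\end{lemma}
\begin{proof}
The entries of $\alpha_t-\theta_t(w)$ add up to zero, so we may assume $\min_tw=0$. For $k_t\geq k_2$, Lemma \ref{Lem: monotone} and \eqref{Eq: residual} give the first bound, together with
\[
\langle\alpha_t-\theta_t(w),w\rangle\geq c\min(o_t^2,o_t)-Ck_t^{-2}o_t.
\]
This implies the second bound as soon as $Ck_t^{-2}\leq c/2$.

On the remaining triangles $k_t$ is bounded, so the first bound is trivial. Lemma \ref{Lem: model} gives $\langle\alpha_t,w\rangle\geq co_t$. Lemma \ref{Lem: limit} gives $\langle\theta_t(w),w\rangle\leq C\sum_{j\in t}w_je^{-w_j/2}\leq C$. The second bound follows.
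\end{proof}

\begin{lemma}\label{Lem: expansion}
Fix $M$. If $\delta$ is small in terms of $M$ and $\|w\|\leq M$, then $w$ lies in the domain of $\Psi$. Moreover, for all $v\in\R^V$,
\[
D\Psi(w)v=\sum_t\langle\alpha_t-\theta_t(w),v\rangle+|\kappa|\sum_tA_t(e^{2w_t}-1)v_t+\mathcal R,
\]
where $|\mathcal R|\leq\delta^{b/2}\|v\|$.
\end{lemma}
\begin{proof}
If $\kappa=0$, then $\mathcal R=0$ by Lemma \ref{Lem: model} (i). Let $\kappa=-1$. By \eqref{Eq: Sobolev}, $e^{\|w\|_\infty}\leq\delta^{-o(1)}$ as $\delta\to0$. Put $s_t=\max_{i\in t}e^{w_i}\bar s_i$. Then
\begin{equation}\label{Eq: small}
\max_ts_t\leq\delta^{b-o(1)},\qquad\sum_ts_t^4\leq\delta^{2b-o(1)}.
\end{equation}
In particular $w$ lies in the domain of $\Psi$.

Let $B_t$ be $\pi$ minus the sum of the hyperbolic angles of $t$. Let $\hat\theta_t$ consist of these angles, each increased by $B_t/3$. Lemma \ref{Lem: model} (i) gives the identity
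\[
D\Psi(w)v=\sum_t\langle\alpha_t-\hat\theta_t,v\rangle+\sum_t(B_t-A_t)v_t.
\]
The hyperbolic lengths are the Euclidean ones times $1+O(s_t^2)$. If $k_t\geq k_2$ and $o_t\leq\varepsilon_0$, the triangle is uniformly nondegenerate, and so
\[
|\hat\theta_t-\theta_t(w)|\leq Cs_t^2,\qquad|B_t-e^{2w_t}A_t|\leq Cs_t^2(o_t+k_t^{-2}+s_t^2).
\]
There are at most $C_M$ other triangles, and their side ratios are bounded in terms of $M$. On them the two cosine laws differ by at most $C_Ms_t^2$. Hence $|\hat\theta_t-\theta_t(w)|\leq C_Ms_t$, and also $B_t+e^{2w_t}A_t\leq C_Ms_t^2$.

The entries of $\hat\theta_t-\theta_t(w)$ add up to zero. The Cauchy--Schwarz inequality, \eqref{Eq: sum} and \eqref{Eq: small} now give
\[
|\mathcal R|\leq\delta^{b-o(1)}\big(E(v)^{1/2}+\|v\|_\infty\big).
\]
Applying \eqref{Eq: Sobolev} to $v$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: existence}]
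Since $o_t\leq E^{1/2}$, we have $\sum_t\min(o_t^2,o_t)\geq\min(E,E^{1/2})$. Also $(e^{2x}-1)x\geq\sqrt{1+x^2}-1$, so Jensen's inequality gives
\begin{equation}\label{Eq: mass}
\sum_tA_t(e^{2w_t}-1)w_t\geq c\big(\sqrt{1+\mu^2}-1\big).
\end{equation}
If $\kappa=0$, then $\Psi$ is invariant under adding constants, and we restrict it to the hyperplane $\mu=0$. In both cases, Lemmas \ref{Lem: key} and \ref{Lem: expansion} and \eqref{Eq: sum} give
\[
D\Psi(w)w\geq cM-C-\delta^{b/2}M\qquad\text{on }\|w\|=M,
\]
with $c$ and $C$ independent of $M$. Choose $M$ large and then $\delta$ small, so that the right side is positive. The minimum of $\Psi$ on $\{\|w\|\leq M\}$ is then attained in the interior.
\end{proof}

\section{Convergence of solutions}\label{Sec: convergence}

\begin{theorem}\label{Thm: decay}
Let $w$ be a critical point of $\Psi$ with $\|w\|\leq M$. After adding a constant to $w$ if $\kappa=0$, we have $|w_i|\leq Ck_i^{-\gamma}$ for all $i$, with a constant $\gamma>0$.
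\end{theorem}
\begin{proof}
Fix $\tau_0>0$ such that the disks of radius $10\tau_0$ about the points of $P$ are disjoint embedded cones. Put
\[
N(\tau)=\sum_{\rho_t\geq\tau}o_t^2,\qquad\mathcal M=|\kappa|\sum_{\rho_t\geq2\tau_0}A_t(e^{2w_t}-1)w_t.
\]
Let $10\delta\leq\tau\leq\sqrt\delta$. Let $\zeta$ be the function of $d$ that is $0$ for $d\leq2\tau$, is $1$ for $d\geq3\tau$, and is linear in between. Let $m_p$ be the mean of $w$ over the annulus $Z_p=\{3\tau/2\leq d\leq7\tau/2\}$ about $p$. Define a function on vertices by
\[
v=m_p+\zeta(w-m_p)\ \text{ near }p,\qquad v=w\ \text{ elsewhere}.
\]
We insert $v$ into Lemma \ref{Lem: expansion} and use $D\Psi(w)v=0$. There are three kinds of triangles.

If $\zeta=0$ at all vertices of $t$, then $\langle\alpha_t-\theta_t(w),v\rangle=0$.

If $\zeta=1$ at all vertices of $t$, this pairing is at least $co_t^2-Ck_t^{-4}$, by Lemma \ref{Lem: key} and $o_t\leq M$. The area term $A_t(e^{2w_t}-1)v_t$ is nonnegative there.

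The remaining triangles lie in the annuli $Z_p$. On them
\[
\osc_tv\leq o_t+(\delta/\tau)\max_t|w-m_p|.
\]
By the Poincar\'e inequality on $Z_p$, the sum of $(\osc_tv)^2$ over these triangles is at most $C(N(\tau)-N(4\tau))$. By Lemma \ref{Lem: key} and \eqref{Eq: sum}, the absolute values of their pairings add up to at most $C(N(\tau)-N(4\tau))+C(\delta/\tau)^2$.

For the triangles of the first and third kinds, $\sum A_t\leq C\tau^{2b}\leq C\delta^b$. By \eqref{Eq: Sobolev}, their area terms and the remainder $\mathcal R$ are $O(\delta^{b/4})$. Altogether,
\begin{equation}\label{Eq: hole}
N(4\tau)+\mathcal M\leq C\big(N(\tau)-N(4\tau)\big)+C(\delta/\tau)^{b/4}.
\end{equation}
Thus $N(4\tau)\leq\frac C{C+1}N(\tau)+(\delta/\tau)^{b/4}$. Since $N\leq M^2$, iteration gives $N(\tau)\leq C(\delta/\tau)^{8\gamma}$ for $\tau\leq\sqrt\delta$ and some $\gamma\in(0,b/32]$. The monotonicity of $N$, and \eqref{Eq: hole} at $\tau=\sqrt\delta$, then give
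\[
N(\tau)\leq C(\delta/\tau)^{4\gamma}\quad(\delta\leq\tau\leq\tau_0),\qquad\mathcal M\leq C\delta^{4\gamma}.
\]

For $20\delta\leq\tau\leq\tau_0$, apply the proof of \eqref{Eq: Sobolev} on the annulus $\{\tau/2\leq d\leq5\tau\}$ about $p$, rescaled to unit size. The oscillation of $w$ over the vertices in $\{\tau\leq d\leq4\tau\}$ is then at most
\[
C\sqrt{\log(\tau/\delta)}\,N(\tau/2)^{1/2}\leq C(\delta/\tau)^\gamma.
\]
In the same way, $w$ is within $C\delta^\gamma$ of a constant $w_*$ on $\{d\geq\tau_0\}$. Summing over dyadic annuli gives $|w_i-w_*|\leq Ck_i^{-\gamma}$. For the boundedly many vertices with $d<20\delta$ we use $o_t\leq M$.

If $\kappa=0$, we subtract $w_*$. If $\kappa=-1$, the bound on $\mathcal M$ gives a triangle in $\{d\geq\tau_0\}$ with $|w_t|\leq C\delta^{2\gamma}$. Hence $|w_*|\leq C\delta^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main} (i) and (ii)]
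Theorems \ref{Thm: existence} and \ref{Thm: decay} give a solution that satisfies \eqref{Eq: radii}. For $\kappa=-1$ we also use $\log(r_i/s_i)=O(s_i^2)=O(k_i^{-2})$. For a triangle $t$ with $k_t$ large and any $x\in t$, it follows that
\[
l_{ij}=e^{\varphi(x)}L_{ij}\big(1+O(k_t^{-\gamma})\big)
\]
on each of its edges. The angles of $t$ in $g$ are at least $1/\Lambda$. So $t$ is nondegenerate and \eqref{Eq: metric} holds. This proves (i).

Let $\tilde w$ be a nondegenerate solution. Both $w$ and $\tilde w$ minimize $\Psi$, so each concave function $\mathcal F_t$ is affine on the segment between them. Hence, on each triangle, $w-\tilde w$ lies in the kernel of the Hessian at $\tilde w$. By Theorem \ref{Thm: GL}, $w-\tilde w$ is constant, and it is zero if $\kappa=-1$.

The triangles not covered by \eqref{Eq: metric} are boundedly many, and their sides are $O(\delta^b)$. Therefore each component of $\{d\leq\sqrt\delta\}$ has diameter $O(\delta^{b/2})$ in both $g_r$ and $g'$. Outside these disks the two metrics agree up to a factor $1+O(\delta^{\gamma/2})$. Given a shortest path for one metric, replace the part between its first and last visits to each disk by a short path for the other metric. This proves \eqref{Eq: distance}, after decreasing $\gamma$.
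\end{proof}

\section{Existence and nonexistence of nondegenerate solutions}\label{Sec: nondegenerate}

\subsection{Changing boundedly many inversive distances}

\begin{proof}[Proof of Theorem \ref{Thm: main} (iii)]
We have $\bar l_{ij}\geq\bar s_i+\bar s_j$, and adjacent radii are comparable. By Lemma \ref{Lem: model} (ii), the inequality
\[
(L'_{ij})^2>\bar s_i^{\,2}+\bar s_j^{\,2}
\]
can therefore fail only where $k$ is bounded. Multiply the radii $\bar s_i$ at the ends of those edges by a small constant, so that it holds everywhere. We keep the notation $\bar s$.

Let $m$ be a large constant, to be chosen last. On the edges with $k_{ij}\leq m$, which include all edges at the altered radii, replace $I_{ij}$ by
\[
I^*_{ij}=\frac{(L'_{ij})^2-\bar s_i^{\,2}-\bar s_j^{\,2}}{2\bar s_i\bar s_j}\in[0,C].
\]
The Euclidean packing lengths of $\bar s$ now equal $L'_{ij}$ on these edges, and equal $L'_{ij}(1+O(k^{-2}))$ on the others. So the data of \emph{all} triangles lie in a compact nondegenerate set that is independent of $m$. Estimate \eqref{Eq: residual} and the proof of Lemma \ref{Lem: expansion} remain valid.

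If all three edges of $t$ were changed, then $|\alpha_t-\theta_t(0)|\leq C|\kappa|A_t$. By \eqref{Eq: sum} and \eqref{Eq: sbar},
\[
\sum_t|\alpha_t-\theta_t(0)|^2\leq C(m^{-2}+\delta^{2b}).
\]
Let $\varepsilon_0$ be the constant of Lemma \ref{Lem: monotone} for the new compact set. Suppose $\|w\|=\varepsilon_0$, with $\mu=0$ if $\kappa=0$. Lemmas \ref{Lem: monotone} and \ref{Lem: expansion} and \eqref{Eq: mass} give
\[
D\Psi(w)w\geq c\varepsilon_0^2-C(m^{-1}+\delta^{b/2})\varepsilon_0.
\]
This is positive for $m$ large and $\delta$ small. So $\Psi$ has a critical point with $\|w\|<\varepsilon_0$, and all its triangles are nondegenerate.

For this $w$ we have $o_t\leq1$, so the inequalities of Lemma \ref{Lem: key} follow from Lemma \ref{Lem: monotone} and \eqref{Eq: residual}. The proofs in Section \ref{Sec: convergence} therefore apply without change.
\end{proof}

\begin{remark}\label{Rmk: boundary}
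If $S$ has boundary, we pass to its double. Condition \eqref{Eq: target} is preserved, $g'$ is symmetric, and all choices above can be made symmetrically. By convexity, the average of a critical point of $\Psi$ and its mirror image is again a critical point, with the same bound on $\|w\|$. It restricts to a solution on $S$. Conversely, every solution on $S$ doubles to a solution. This proves (i)--(iii) for surfaces with boundary.
\end{remark}

\subsection{An obstruction that survives refinement}

\begin{proof}[Proof of Theorem \ref{Thm: main} (iv)]
Glue three isosceles triangles with legs $1$ and bases $7/5$, $3/5$, $3/5$ around their common apex $x_0$. All three are acute. Prescribe the angle $2\pi$ at $x_0$ and $\pi/3$ at the other three vertices. In every refinement, the star of $x_0$ with its circles is similar to the original disk with $R\equiv1/4$. Thus $I_{0j}=7$ and $I_{jk}=8L_{jk}^2-1$ for $j,k\in\{1,2,3\}$, where the $L_{jk}$ are the original bases.

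A nondegenerate solution would give four circles in the plane with these inversive distances. They correspond to unit space-like vectors $\nu_0,\dots,\nu_3\in\R^{3,1}$ with $\langle\nu_j,\nu_k\rangle=-I_{jk}$. The vectors $y_j=(\nu_j+7\nu_0)/\sqrt{48}$ are orthogonal to $\nu_0$ and satisfy
\[
\langle y_j,y_j\rangle=-1,\qquad-\langle y_j,y_k\rangle=\frac{I_{jk}+49}{48}=1+\frac{L_{jk}^2}6.
\]
So they are three points of a hyperbolic plane. Two of their distances equal $\ell$, where $\cosh\ell=1.06$. The hyperbolic cosine of the third is $1+49/150$, which exceeds $\cosh2\ell=1.2472$. This contradicts the triangle inequality.
\end{proof}

\section{Convergence on Jordan domains}\label{Sec: Jordan}

We use the setting of Theorem \ref{Thm: Jordan}, and drop the index $n$ where possible. Put
\[
u_i=\log(r_i/R_i),\qquad U_t=\max_tu,\qquad q_t=\min(\osc_tu,1).
\]
The data $(I,R)$ of all triangles lie in a compact nondegenerate set that depends only on $\Lambda$. On each triangle,
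\begin{equation}\label{Eq: df}
|df_n|\leq Ce^{U_t},\qquad|\bar\partial f_n|\leq Ce^{U_t}q_t.
\end{equation}
The first bound holds because the image edges have length at most $C\delta e^{U_t}$. The second follows from the first unless $q_t$ is small. In that case the image lengths are $e^{U_t}L_{ij}(1+O(q_t))$, which again gives the bound.

\begin{lemma}\label{Lem: Dirichlet}
We have $\int_{\Omega_n}|df_n|^2\leq C$. For every compact $X\subset\Omega$ and all large $n$, we have $\int_X|\bar\partial f_n|\leq C_X\delta_n$.
\end{lemma}
\begin{proof}
Let $\zeta\geq0$ be a function on the vertices, and put $\zeta_t=\max_t\zeta$. Let $\theta_t(u)$ be the angles for the radii $e^uR$, and take $\varepsilon$ from Lemma \ref{Lem: exponential}. Both $R$ and $r$ have angle sum $2\pi$ at interior vertices. Hence
\[
\sum_t\langle\theta_t(0)-\theta_t(u),\zeta^2e^{\varepsilon u}\rangle\leq2\pi\sum_{i\in\partial}\zeta_i^2e^{\varepsilon u_i},
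\]
where $\partial$ is the set of boundary vertices. By Lemmas \ref{Lem: exponential} and \ref{Lem: monotone}, the term of $t$ is at least
\[
e^{\varepsilon U_t}\big(c\,\zeta_t^2q_t^2-C\zeta_tq_t\osc_t\zeta\big).
\]
Young's inequality yields
\begin{equation}\label{Eq: Caccioppoli}
\sum_t\zeta_t^2e^{\varepsilon U_t}q_t^2\leq C\sum_t(\osc_t\zeta)^2e^{\varepsilon U_t}+C\sum_{i\in\partial}\zeta_i^2e^{\varepsilon u_i}.
\end{equation}

Call $t$ \emph{good} if $q_t\leq\varepsilon_0$. Fix a vertex $j$ and take $\zeta_i=\exp(-\eta|x_i-x_j|/\delta)$, so that $\osc_t\zeta\leq\eta\zeta_t$. For a small constant $\eta$, the triangles on the right of \eqref{Eq: Caccioppoli} that are not good can be absorbed into the left. This gives
\[
e^{\varepsilon u_j}\leq\sum_t\zeta_t^2e^{\varepsilon U_t}\leq C\sum_{t\ \mathrm{good}}\zeta_t^2e^{\varepsilon U_t}+C\sum_{i\in\partial}\zeta_i^2e^{\varepsilon u_i}.
\]
The triangles have disjoint interiors and areas at least $c\delta^2$. So the weights $\zeta_t^2$ and $\zeta_i^2$ have bounded sums, both over $t$ and $i$ for fixed $j$, and over $j$ for fixed $t$ or $i$. Raise the last inequality to the power $2/\varepsilon$, apply H\"older's inequality, and sum over $j$. We obtain
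\[
\delta^2\sum_te^{2U_t}\leq C\delta^2\sum_{t\ \mathrm{good}}e^{2U_t}+C\sum_{i\in\partial}r_i^2.
\]
The image of a good triangle has area at least $c\delta^2e^{2U_t}$, and $\sum_{i\in\partial}r_i$ is at most the perimeter of $\Delta$. So the right side is bounded, and \eqref{Eq: df} gives the first claim.

Now let $\zeta$ be a smooth function with compact support in $\Omega$ that equals $1$ near $X$. The right side of \eqref{Eq: Caccioppoli} is then at most $C_X\delta^2\sum_te^{\varepsilon U_t}\leq C_X$. By \eqref{Eq: df},
\[
\int_X|\bar\partial f_n|\leq C\delta\Big(\sum_t\zeta_t^2e^{\varepsilon U_t}q_t^2\Big)^{1/2}\Big(\delta^2\sum_te^{(2-\varepsilon)U_t}\Big)^{1/2}\leq C_X\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Jordan}]
We first prove equicontinuity by the Courant--Lebesgue argument. Let $y_n,z_n\in\Omega_n$ with $|y_n-z_n|\to0$. Since the boundaries converge uniformly, these points are joined by paths $\Gamma_n\subset\Omega_n$ of diameter less than some $\sigma_n\to0$. By Lemma \ref{Lem: Dirichlet} and the Cauchy--Schwarz inequality, there is a circle about $y_n$, of radius in $(\sigma_n,\sqrt{\sigma_n})$, whose part in $\Omega_n$ has an image $Y_n$ of length $O(|\log\sigma_n|^{-1/2})$.

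The three marked arcs of $\partial\Omega$ have no common point. So for large $n$ one marked arc of $\partial\Omega_n$ lies outside this circle. Thus $Y_n$ separates $f_n(\Gamma_n)$ from one side of $\Delta$. Project $\Delta$ onto that side, parallel to either of the other two sides. Each projection of $f_n(\Gamma_n)$ is an interval contained in the corresponding projection of $Y_n$. Hence the diameter of $f_n(\Gamma_n)$ tends to zero.

By the Arzel\`a--Ascoli argument, every subsequence of $(f_n)$ has a further subsequence that converges uniformly to a continuous map $F:\overline\Omega\to\Delta$. By Lemma \ref{Lem: Dirichlet} and Weyl's lemma, $F$ is holomorphic in $\Omega$. It sends the marked points to the corners and the marked arcs into the corresponding sides. So $F(\partial\Omega)$ winds once around every interior point of $\Delta$. By the argument principle, $F$ maps $\Omega$ conformally onto the interior of $\Delta$. Hence $F=f$, and the whole sequence converges.
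\end{proof}

\end{document}
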